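\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Tr}{Tr}

\title{Irrationality loci in families of isotrivial elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bejleri, Chen, Church and DeVleming showed that the degree of irrationality can drop at a Euclidean dense set of fibers in a smooth family of surfaces. We give a short, self-contained proof, in which the theory of K3 surfaces is replaced by the density of $\mathbb{Q}(i)$ in $\CC$. The examples are one-parameter families of quotients of products of two curves. They also show that the very general value can be any integer $d \geq 3$.
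\end{abstract}

\maketitle

\section{Introduction}

By Castelnuovo's criterion, the fibers of a smooth family of complex projective surfaces over a connected base are either all rational or all irrational. Fourfolds behave differently: in the families of Hassett--Pirutka--Tschinkel \cite{HPT}, the rational fibers are dense although the very general fiber is irrational. Bejleri--Chen--Church--DeVleming found the same phenomenon for surfaces once rationality is replaced by the \emph{degree of irrationality} $\irr(S)$, the smallest degree of a dominant rational map $S \dashrightarrow \P^2$. This note gives an elementary proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BCCD}}]\label{thm:main}
One can find an integer $d \geq 3$, a connected variety $T$, and a smooth family $\Sc \to T$ of complex projective surfaces with the following two properties:
\begin{enumerate}
\item $\irr(\Sc_t) = d$ when $t \in T$ is very general;
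\item $\{ t \in T : \irr(\Sc_t) < d \}$ is a Euclidean dense subset of $T$.
\end{enumerate}
\end{theorem}

\noindent The shortest route to this statement in \cite{BCCD}, which includes an observation of Ottem, rests on three facts about K3 surfaces. A very general polarized K3 surface of genus at least $3$ has no nontrivial automorphism; a K3 surface of Picard rank at least $12$ has an elliptic fibration with a section; and Kummer surfaces are dense in moduli. These depend in turn on the period map and on embedding theorems for lattices. A variant with abelian surfaces \cite[Remark 5.4]{BCCD} depends on the classification in \cite{HJY}.

Our proof needs no lattice theory, no Torelli theorem, and no computation of a Picard group or an automorphism group. We fix a curve $C$, let an elliptic curve $E$ vary, and resolve the quotient $(C \times E)/G$ by a dihedral group of order $6$. The resulting surface always has $\irr \leq 3$. If it has $\irr = 2$, then $C$ dominates $E$, which leaves countably many possibilities for $E$. On the other hand, it does have $\irr = 2$ when there is an equivariant map $C \to E$, and we write such a map down for a dense set of $E$.

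In the Appendix, a further argument with larger dihedral groups gives a stronger statement.

\begin{theorem}\label{thm:all-d}
For every $d \geq 3$ there is a smooth projective family of surfaces over a smooth connected curve in which $\irr = d$ outside a countable set and $\irr = 2$ on a Euclidean dense set. There is also such a family of surfaces of general type, with the values $2d$ and $4$ in place of $d$ and $2$.
\end{theorem}

Several ideas come from earlier work. As in \cite{HPT} and \cite{BCCD}, the special fibers are those on which a fibration acquires a section, and the resulting upper bound is Yoshihara's \cite[Proposition 1]{Yoshihara}. Twisting an elliptic curve by torsion translations to control the degrees of its divisors goes back to Lang--Tate \cite{LT}. The way isogenies undo such a twist is parallel to Skorobogatov--Zarhin's description of Brauer groups of products of elliptic curves and their Kummer surfaces \cite{SZ}. Lower bounds for $\irr$ by means of holomorphic forms are standard \cite{CM}; the closest instance is due to Lee--Zhang \cite[Theorem 2.2]{LZ}, who treat elliptic surfaces in terms of the gonality of the base.

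\subsection*{Outline}
The family is constructed in \S\ref{sec:prelim}. In \S\ref{sec:irr2} we relate the condition $\irr = 2$ to maps $C \to E$, and in \S\ref{sec:dense} we deduce Theorem~\ref{thm:main}. The Appendix is needed only for Theorem~\ref{thm:all-d}. The results of \cite{BCCD} on the structure of loci in the moduli space of K3 surfaces are not addressed here.

\subsection*{AI Disclosure}
This note was written by an AI model.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\CC$. Fix an integer $d \geq 3$; for Theorem~\ref{thm:main} the reader may take $d = 3$ throughout.

\subsection{Curves with a dihedral action}
Let $G = \langle \rho, \sigma \mid \rho^d = \sigma^2 = (\rho\sigma)^2 = 1 \rangle$. A \emph{marked} elliptic curve is an elliptic curve $E$ with a point $P$ of order $d$. It carries the faithful $G$-action
\[ \rho(z) = z + P, \qquad \sigma(z) = -z, \]
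and a homomorphism which preserves marked points is equivariant. For $\tau$ in the upper half plane $\HH$, let $E(\tau)$ be the curve $\CC/(\Z + \Z\tau)$ marked by $1/d$.

Put $F = E(i)$. The curve $F/G$ is rational, being a quotient of $F/\langle\sigma\rangle \cong \P^1$. Choose a coordinate on it so that $q \colon F \to F/G = \P^1$ is unramified over $0$ and $\infty$, and define
\[ C = \{ (p,u) \in F \times \P^1 : q(p) = u^{d-1} \}. \]
This curve is smooth because $q$ and $u \mapsto u^{d-1}$ have no common branch point. It is connected because $C \to F$ is totally ramified over the poles of $q$. The group $G$ acts on $C$ through the first factor, with quotient map $u \colon C \to \P^1$.

Let $\eta$ be the pullback to $C$ of a nonzero regular $1$-form on $F$, so that $\rho^*\eta = \eta$ and $\sigma^*\eta = -\eta$. The poles of $u$ are simple, and $\eta$ vanishes to order $d-2$ at each of them. Hence
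\begin{equation}\label{eq:eta}
\eta,\ u\eta,\ \dots,\ u^{d-2}\eta \quad \text{are regular on } C.
\end{equation}

\subsection{The family of surfaces}
Let $\Ec \to T$ be a non-isotrivial family of marked elliptic curves over a smooth connected affine curve. For $d = 3$ one can take
\[ \Ec_t : \ y^2 + txy + y = x^3, \qquad P = (0,0), \qquad T = \{ t \in \CC : t^3 \neq 27 \}. \]
For any $d$, one can pull the Legendre family back to a component of its curve of points of order $d$.

Let $G$ act diagonally on $C \times \Ec$. Nontrivial powers of $\rho$ have no fixed points, so each nontrivial stabilizer is generated by a single reflection $\rho^k\sigma$. The fixed locus of this reflection is the product of a finite subset of $C$ with $\{ z \in \Ec : 2z = kP \}$, and so it is \'etale over $T$. As in the Kummer construction, we blow up these disjoint curves and let $\Sc$ be the quotient of the blowup by $G$.

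Near a fixed point, the reflection is $(w_1,w_2,t) \mapsto (-w_1,-w_2,t)$ in suitable analytic coordinates. The corresponding charts of $\Sc$ have coordinates $(w_1^2, w_2/w_1, t)$ and $(w_2^2, w_1/w_2, t)$. Therefore $\Sc \to T$ is a smooth projective family, and $\Sc_t$ is a resolution of $(C \times \Ec_t)/G$.

\section{Degree of irrationality 2 and maps to elliptic curves}\label{sec:irr2}

In this section we study a single fiber. Fix $t \in T$, and write $E = \Ec_t$ and $S = \Sc_t$.

The function $u$ descends to a fibration $S \to \P^1$. If $c \in C$ has trivial stabilizer, write $[c,z] \in S$ for the orbit of $(c,z)$; then $z \mapsto [c,z]$ identifies $E$ with the fiber over $u(c)$. Thus the generic fiber is a genus one curve $X$ over $\CC(u)$, which becomes the constant curve $E$ over $\CC(C)$.

Recall that a rational $2$-form is regular if its pullback under a dominant rational map of smooth projective surfaces is regular. Indeed, once the map is resolved, a pole along a curve pulls back to a pole along any curve dominating it. The $G$-invariant form $\eta \wedge dz$ on $C \times E$ descends to a rational $2$-form $\omega \neq 0$ on $S$, and so \eqref{eq:eta} shows that
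\begin{equation}\label{eq:omega}
\omega,\ u\omega,\ \dots,\ u^{d-2}\omega \quad \text{are regular on } S.
\end{equation}

\begin{proposition}\label{prop:irr2}
The surface $S$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $2 \leq \irr(S) \leq d$.
\item If there is a $G$-equivariant morphism $C \to E$, then $\irr(S) = 2$.
\item If $\irr(S) = 2$, then there is a nonconstant morphism $C \to E$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, $S$ is not rational. If $X$ has an effective divisor of degree $m \geq 2$, then Riemann--Roch gives a nonconstant function $v$ on $X$ of degree at most $m$, and the map $(u,v) \colon S \dashrightarrow \P^1 \times \P^1$ shows that $\irr(S) \leq m$. The $G$-invariant curve $C \times \langle P \rangle$ descends to a divisor of degree $d$ on $X$, which proves (a). The graph of an equivariant morphism $C \to E$ descends to a rational point of $X$, and twice this point proves (b).

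For (c), let $\iota$ be the birational involution of $S$ defined by a map $S \dashrightarrow \P^2$ of degree $2$. If $\theta$ is a regular $2$-form on $S$, then $\theta + \iota^*\theta$ descends to a regular $2$-form on $\P^2$, and hence vanishes. Taking $\theta = \omega$ and $\theta = u\omega$, we get
\[ \iota^*\omega = -\omega, \qquad \iota^* u = u. \]
By the second equality, $\iota$ is an automorphism of $X$, and so it induces an automorphism of the curve $E$ over $\CC(C)$. By the first, this automorphism sends $dz$ to $-dz$. It is therefore $z \mapsto a - z$ for some $\CC(C)$-point $a$ of $E$, that is, for some morphism $a \colon C \to E$. In other words, $\iota[c,z] = [c, a(c) - z]$ for general $c$. Applying $\iota$ to both sides of $[\rho c, z + P] = [c,z]$ gives
\[ [\rho c,\ a(\rho c) - z - P] = [c,\ a(c) - z] = [\rho c,\ a(c) - z + P]. \]
Thus $a(\rho c) = a(c) + 2P$. Since $2P \neq 0$, the morphism $a$ is not constant.
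\end{proof}

\section{The locus where the degree of irrationality is 2}\label{sec:dense}

It remains to see how often the maps in Proposition~\ref{prop:irr2} exist.

\begin{lemma}\label{lem:dense}
The set of $t \in T$ for which there is a $G$-equivariant morphism $C \to \Ec_t$ is Euclidean dense. The set of $t \in T$ for which there is a nonconstant morphism $C \to \Ec_t$ is countable.
\end{lemma}

\begin{proof}
Cover $T$ by countably many discs. Since $\mathrm{SL}_2(\Z)$ is transitive on the elements of order $d$ in $(\Z/d)^2$, over each disc the period lattice has an oriented basis $\lambda_1, \lambda_2$ with $P = \lambda_1/d$. Then $\Ec_t \cong E(\tau(t))$ as marked curves, where $\tau = \lambda_2/\lambda_1$. The function $\tau$ is holomorphic and nonconstant, so it is open and has countable fibers. It therefore suffices to prove both statements for the curves $E(\tau)$ with $\tau \in \HH$.

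The numbers
\[ \tau = \frac{k + \ell i}{n}, \qquad k, \ell, n \in \Z, \quad \ell, n > 0, \quad \ell \equiv 1 \pmod d, \]
are dense in $\HH$. For such $\tau$ we have $\ell i = n\tau - k$, so multiplication by $\ell$ defines a homomorphism $F = E(i) \to E(\tau)$. It preserves the marked point $1/d$, and hence $C \to F \to E(\tau)$ is equivariant.

Now let $a \colon C \to E(\tau)$ be nonconstant. The nonzero form $a^*dz$ has periods in $\Z + \Z\tau$, so its class is $\alpha + \tau\beta$ with $\alpha, \beta \in H^1(C,\Z)$. There are countably many pairs $(\alpha,\beta)$, and each arises from at most one $\tau$. Indeed, if two values of $\tau$ gave the same pair, then $\alpha$ and $\beta$ would both be classes of holomorphic forms. Both would then vanish, because a holomorphic $1$-form with real periods is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the family $\Sc \to T$ of \S\ref{sec:prelim} with $d = 3$. By Proposition~\ref{prop:irr2}(a), every fiber has degree of irrationality $2$ or $3$. By parts (b) and (c) and Lemma~\ref{lem:dense}, the set of $t$ with $\irr(\Sc_t) = 2$ is Euclidean dense and countable.
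\end{proof}

\appendix
\section{Larger degrees and surfaces of general type}

Here we prove Theorem~\ref{thm:all-d}, using two more classical facts. The first is Tsen's theorem, in the form that a smooth projective curve of genus zero over $\CC(u)$ is isomorphic to $\P^1$. The second concerns a finite extension $K/L$ of function fields of smooth projective surfaces. The field trace induces a map $\Tr_{K/L}$ on rational $2$-forms, which sums a form over the points of a general fiber, and this map takes regular forms to regular forms (see \cite[\S 2.1]{CM}).

We keep the notation of \S\ref{sec:irr2}.

\begin{proposition}\label{prop:all-d}
If $\irr(S) < d$, then there is a nonconstant morphism $C \to E$.
\end{proposition}

\begin{proof}
Let $L \cong \CC(\P^2)$ be a subfield of $K = \CC(S)$ with $[K:L] < d$, and put $M = L(u)$. By \eqref{eq:omega},
\[ \Tr_{M/L}\bigl(u^j \Tr_{K/M}\omega\bigr) = \Tr_{K/L}(u^j\omega) = 0 \qquad (0 \leq j \leq d-2). \]
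These powers of $u$ span $M$ over $L$, and the trace pairing is nondegenerate, so $\Tr_{K/M}\omega = 0$.

The inclusion $M \subset K$ corresponds to a map $X \to Q$ of smooth projective curves over $\CC(u)$, of some degree $m < d$. We have $\omega = du \wedge \xi$, where $\xi$ is the regular $1$-form on $X$ which becomes $(\eta/du)\,dz$ over $\CC(C)$. If $Q$ had genus one, then $\xi$ would be pulled back from $Q$, and we would get $\Tr_{K/M}\omega = m\omega \neq 0$. So $Q$ has genus zero, and by Tsen's theorem $X$ carries a function $v$ of degree $m$.

Regard $v$ as a $G$-invariant function on $C \times E$. For general $c \in C$, let $a(c) \in E$ be the sum of the $m$ zeros of $v(c, \cdot)$. This defines a morphism $a \colon C \to E$. Since $v(\rho c, z + P) = v(c,z)$, we have $a(\rho c) = a(c) + mP$. As $0 < m < d$, it follows that $a$ is not constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-d}]
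The first statement follows from Proposition~\ref{prop:irr2}(a) and (b), Proposition~\ref{prop:all-d}, and Lemma~\ref{lem:dense}.

For the second we pass to double covers. This step is taken from \cite[Lemma 5.1 and Example 5.2]{BCCD}, and we include the argument. Let $H$ be very ample on $\Sc$, and choose $n \geq 2d$ so that $K_{\Sc/T} + (n-2d)H$ is globally generated. After removing finitely many points of $T$, a general member of $|2nH|$ is smooth over $T$. The double cover branched along it is a smooth projective family with fibers $f \colon Y_t \to \Sc_t$. Here $K_{Y_t} = f^*(K_{\Sc_t} + nH)$ is ample, and sections of $K_{\Sc_t} + nH$ separate any $2d$ points.

Let $\phi \colon Y_t \dashrightarrow \P^2$ have degree $\irr(Y_t) \leq 2\irr(\Sc_t) \leq 2d$, and let $\kappa$ be the covering involution of $f$. Suppose that $\phi \circ \kappa \neq \phi$. Then the locus where these two maps agree has dimension at most one, so $f$ is injective on a general fiber of $\phi$. Some regular $2$-form on $Y_t$ is then nonzero at exactly one point of that fiber, and its trace is a nonzero regular $2$-form on $\P^2$, which is impossible. Hence $\phi$ factors through $f$, and $\irr(Y_t) = 2\irr(\Sc_t)$ for every $t$.
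\end{proof}

\end{document}
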